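\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GFF}{\mathsf{GFF}}

\begin{document}

\title[Lozenge tilings with prescribed content]{Asymptotics of random lozenge tilings with prescribed content. Conditioned Gaussian free field}
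\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider uniformly random lozenge tilings of a trapezoid with a sawtooth top side, subject to the condition that each horizontal strip contains a prescribed number of lozenges of each type. These are uniformly random semistandard tableaux with given shape and given content. We prove that the height fluctuations converge to a Gaussian free field conditioned to have zero integral along every horizontal line. If the top row has bounded gaps, this holds for all contents uniformly inside the weight polytope. For an arbitrary top row, in particular for polygons with any number of teeth, it holds in a macroscopic neighborhood of the constant content.

No correlation kernel is used. The proof rests on zero-free regions for Schur polynomials and on a Gaussian bound for these polynomials on the whole torus.
\end{abstract}

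\maketitle

\section{Introduction and main result}

We first set up the model and the objects which describe its limit. The main theorem is in Section~\ref{ss:results}.

\subsection{Model of tilings with prescribed content}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\Z^N$. A \emph{Gelfand--Tsetlin pattern} with top row $\lambda$ is an integer array $T=(\lambda^n_i)_{1\le i\le n\le N}$ with $\lambda^N=\lambda$ and
\[
\lambda^{n+1}_{i+1}\le\lambda^n_i\le\lambda^{n+1}_i .
\]
Put $\ell^n_i=\lambda^n_i+n-i$ and $\ell_i=\ell^N_i$. Placing vertical lozenges at the points $(\ell^n_i,n)$ identifies patterns with lozenge tilings of a trapezoid with teeth at $\ell_1,\dots,\ell_N$. When the $\ell_i$ fill $k$ intervals, we get the polygons with $3k$ sides of Petrov (2015).

The \emph{content} of $T$ is the vector $\wt(T)\in\Z^N$ with coordinates
\[
\wt_n(T)=\sum_i\lambda^n_i-\sum_i\lambda^{n-1}_i .
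\]
To fix it is to fix the number of lozenges of each type in each horizontal strip. We denote by $\Pp_{\lambda,\mu}$ the uniform measure on patterns with top row $\lambda$ and content $\mu$. For $\lambda_N\ge0$ these are the semistandard tableaux of shape $\lambda$ and content $\mu$, counted by the Kostka number $K_{\lambda\mu}$.

Without the constraint, the Gaussian free field fluctuations predicted by Kenyon and Okounkov (2007) are now well understood. They were established for the above polygons by Petrov (2015), for general top rows by Bufetov and Gorin (2018), and for general simply connected polygons with connected liquid region by Huang (2026). See Borot, Gorin and Guionnet (2026) for domains glued from trapezoids.

These theorems give no information about $\Pp_{\lambda,\mu}$. It arises by conditioning on $N-1$ integer statistics, and a macroscopically nonconstant content is an event of probability $e^{-cN^2}$. Kostka numbers have been studied on the scale $e^{N^2}$ by Belinschi, Guionnet and Huang (2022). We know of no earlier result on the fluctuations of the tilings they count.

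\subsection{The class of boundaries and contents}\label{ss:class}

Let $\lambda$ and $\mu\in\Z^N$ depend on $N$, with $\sum\mu_j=\sum\lambda_j=:N\bar\mu$. We assume throughout that:
\begin{itemize}
\item $\max_i|\lambda_i|\le C_0N$;
\item $N^{-1}\sum_i\delta_{\ell_i/N}$ converges to a measure $\nu$, necessarily with a density $\rho\le1$, and $\nu$ is not the Lebesgue measure on a unit interval;
\item the functions $s\mapsto\mu_{\lceil sN\rceil}/N$ converge in $L^1[0,1]$ to a function $m(s)$.
\end{itemize}
The excluded measure corresponds to a completely frozen domain. The profile $m$ need not be monotone or continuous. We also assume one of the following two conditions.
\begin{itemize}
\item[(A)] $\max_j|\mu_j-\bar\mu|\le\varepsilon_0N$, where $\varepsilon_0=\varepsilon_0(\nu,C_0)>0$ is small.
\item[(B)] For some fixed $g$ and $\varepsilon>0$, we have $\lambda_i-\lambda_{i+1}\le g$ for all $i$, and
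\[
\sum_{j\in S}(\mu_j-\bar\mu)\le(1-\varepsilon)\sum_{j\le|S|}(\lambda_j-\bar\mu)\qquad\text{for all }S\subset\{1,\dots,N\}.
\]
\end{itemize}
With $\varepsilon=0$, the inequalities in (B) are necessary and sufficient for a tiling with content $\mu$ to exist.

\subsection{Height function of a tiling}

Set $h(x,n)=\#\{i:\ell^n_i>x\}$. For a real polynomial $\phi$ and $0<\eta<1$, define
\[
X_N(\phi,\eta)=\int_\R\phi(\chi)\bigl(h(\chi N,\lfloor\eta N\rfloor)-\E_{\lambda,\mu}h(\chi N,\lfloor\eta N\rfloor)\bigr)\,d\chi .
\]
If $f'=\phi$ and $n=\lfloor\eta N\rfloor$, this is the centered version of the \emph{row statistic}
\begin{equation}\label{eq:M}
M_{f,n}=\sum_{i=1}^n f(\ell^n_i/N).
\end{equation}

\subsection{Complex structure}

The complex structure depends on the content. It is described by the following equations, which are a form of those of Matytsin (1994). We write $\Hb$ for the upper half plane.

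\begin{proposition}\label{prop:omega}
There are a bounded function $y(s)$ on $[0,1]$, compact intervals $I\subset(-\infty,0)$ and $K\subset(0,\infty)$, points $p_s\in I$, and real constants $c_1,c_2$, such that the functions
\begin{gather}
z(p)=c_1+\int_K\frac{\rho(V_1(q))\,dq}{q-p},\qquad
V_1(p)=c_2+\int_0^1\frac{ds}{z'(p_s)(p-p_s)},\label{eq:zV}\\
V_\eta(p)=V_1(p)-\int_\eta^1\frac{e^{z(p)}\,ds}{e^{z(p)}-e^{y(s)}}\label{eq:Veta}
\end{gather}
satisfy $z(p_s)=y(s)$ and $V_0(p_s)=m(s)$. For $\chi\in\R$ and $0<\eta<1$, the equation $V_\eta(p)=\chi$ has at most one root $p=\omega(\chi,\eta)$ in $\Hb$. The set $\D$ of points $(\chi,\eta)$ where the root exists is open, and $\omega\colon\D\to\Hb$ is a homeomorphism.
\end{proposition}

We always mean the solution constructed in Section~\ref{ss:omega}. Up to an automorphism of $\Hb$, the resulting map $\omega$ depends only on $\nu$ and $m$.

\subsection{Gaussian free field and its conditioning}

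Let $\GFF$ be the Gaussian free field on $\Hb$; see Sheffield (2007). Its covariance is
\[
\G(p,p')=-\frac1{2\pi}\ln\left|\frac{p-p'}{p-\bar p'}\right| .
\]
Its pullback has the horizontal integrals
\[
X(\phi,\eta)=\int_{\{\chi:(\chi,\eta)\in\D\}}\phi(\chi)\,\GFF(\omega(\chi,\eta))\,d\chi .
\]
They form a centered Gaussian family; finiteness of the variances is checked in Section~\ref{ss:cov}. Conditioning on $X(1,s)=0$ for all $s$ produces the Gaussian family
\[
X^\circ(\phi,\eta)=X(\phi,\eta)-\E\bigl[X(\phi,\eta)\bigm|X(1,s),\ 0<s<1\bigr].
\]

\subsection{Results}\label{ss:results}

\begin{theorem}[Convergence to the conditioned Gaussian free field]\label{thm:main}
Under the assumptions of Section~\ref{ss:class}, for all real polynomials $\phi_1,\dots,\phi_r$ and all $\eta_1,\dots,\eta_r\in(0,1)$,
\[
\bigl(\sqrt\pi\,X_N(\phi_a,\eta_a)\bigr)_{a=1}^r\longrightarrow\bigl(X^\circ(\phi_a,\eta_a)\bigr)_{a=1}^r
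\]
under $\Pp_{\lambda,\mu}$, in distribution and in the sense of moments.
\end{theorem}

Thus the centered limit does not see how $\mu$ varies on scales smaller than $N$. For polygons and nearly constant contents it is explicit.

\begin{corollary}\label{cor:polygon}
Let $\nu$ be the Lebesgue measure on $[a_1,b_1]\cup\dots\cup[a_k,b_k]$, with $k\ge2$ disjoint intervals, and let $\max_j|\mu_j-\bar\mu|=o(N)$. Then in Theorem~\ref{thm:main} one may take for $\omega$ the root in $\Hb$ of
\begin{equation}\label{eq:petrov}
(\omega-\chi-1+\eta)\prod_{i=1}^k(\omega-a_i)=(\omega-\chi)\prod_{i=1}^k(\omega-b_i).
\end{equation}
The process $X(1,\cdot)$ is a multiple of the Brownian bridge, and
\[
X^\circ(\phi,\eta)=X(\phi,\eta)-\frac{\Cov(X(\phi,\eta),X(1,\eta))}{\Var X(1,\eta)}\,X(1,\eta).
\]
\end{corollary}

After an affine change of coordinates, \eqref{eq:petrov} is the equation for the complex structure in Petrov (2015).

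\begin{remark}
The theorem has two limitations. When the top row has unbounded gaps, we do not reach contents far from constant. Also, as in Bufetov and Gorin (2018), the test functions are polynomials on horizontal lines; general smooth test functions are not treated.
\end{remark}

\subsection{Strategy of the proof and organization of the paper}

We extract the coefficient of $e^{y\cdot\mu}$ in a Schur polynomial by an $N$-dimensional saddle point integral. This follows the treatment of contingency tables by Canfield and McKay (2010) and Barvinok and Hartigan (2012). Their integrands are explicit products and ours is not, so we need a substitute for the product structure.

Section~\ref{s:zero} shows that the Schur polynomial has no zeros in a complex region whose size is independent of $N$, and deduces bounds on all derivatives of its logarithm. Section~\ref{s:decay} proves a Gaussian bound on the whole torus and locates the saddle point. Section~\ref{s:rows} computes cumulants of row statistics at complex weights, with the operators used by Borodin and Corwin (2014) and Bufetov and Gorin (2018), and identifies the free field. Section~\ref{s:complete} carries out the integration.

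Constants $c,C>0$ do not depend on $N$ and may change from line to line. We write $|\theta|_\T$ for the distance from $\theta$ to $2\pi\Z$.

\section{Schur polynomials at complex arguments}\label{s:zero}

The generating function of contents is the Schur polynomial
\[
Z(y)=Z_\lambda(y)=\sum_Te^{y\cdot\wt(T)}=\frac{\det[e^{\ell_iy_j}]}{\prod_{i<j}(e^{y_i}-e^{y_j})},\qquad F=\ln Z .
\]
For real $y$, let $\Pp_y(T)=e^{y\cdot\wt(T)}/Z(y)$.

\subsection{Zero-free regions}

The first lemma uses the complex form of Descartes' rule of signs, in the spirit of Schoenberg (1936).

\begin{lemma}\label{lem:strip}
Let $\alpha_1<\dots<\alpha_N$ be real, with all gaps $g_i=\alpha_{i+1}-\alpha_i\le g$. Then $\det[e^{\alpha_iy_j}]/\prod_{i<j}(y_i-y_j)\ne0$ if $|\Im y_j|<\pi/(2g)$ for all $j$.
\end{lemma}

\begin{proof}
Otherwise some nonzero $f(z)=\sum c_ie^{\alpha_iz}$ has at least $N$ zeros, counted with multiplicity, in a strip $|\Im z|<\theta$ with $\theta<\pi/(2g)$. After small changes of $c_i$ and $\theta$, all $c_i$ are nonzero and $f$ has no zeros on the lines $\Im z=\pm\theta$.

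The total variation of $\arg f$ on such a line equals
\[
\int_0^\pi\#\{x\in\R:\Re(e^{\ii\varphi}f(x\pm\ii\theta))=0\}\,d\varphi .
\]
By Descartes' rule, the integrand is at most the number of sign changes in the sequence $\Re(e^{\ii\varphi}c_ie^{\pm\ii\alpha_i\theta})$. Integrating in $\varphi$, we see that the variation is at most $\sum_i(\pi-|\psi_i\pm\theta g_i|_\T)$, where $\psi_i=\arg(-c_{i+1}/c_i)$. The two ends of the strip contribute $2\theta(\alpha_N-\alpha_1)$ to the increment of the argument. Hence
\[
2\pi N\le\sum_{i=1}^{N-1}\bigl(2\pi-|\psi_i+\theta g_i|_\T-|\psi_i-\theta g_i|_\T+2\theta g_i\bigr).
\]
Since $2\theta g_i\le\pi$, the triangle inequality bounds each summand by $2\pi$. This is a contradiction.
\end{proof}

Near the origin the gap condition can be removed. A statement of this kind appears in Novak (2020); we give a short independent proof.

\begin{lemma}\label{lem:disc}
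For $a\in[-1,1]^N$, the integral $J(a,y)=\int_{U(N)}\exp\bigl(N\sum a_iy_j|u_{ij}|^2\bigr)du$ does not vanish when $\|y\|_\infty<1/24$.
\end{lemma}

\begin{proof}
By the Harish-Chandra formula, $J$ is a constant multiple of
\[
\det[e^{Na_iy_j}]\Big/\prod_{i<j}(a_i-a_j)(y_i-y_j).
\]
Expand $\ln J=\sum_{d\ge1}J_d(a,y)$ near $y=0$. The polynomial $J_d$ is symmetric and homogeneous of degree $d$ in each of $a$ and $y$. Suppose first that the gaps of $a$ are at most $3\pi/(2N)$. By Lemma~\ref{lem:strip}, $\ln J$ is holomorphic for $\|y\|_\infty<1/3$, where its real part is at most $N^2/3$. The Borel--Carath\'eodory inequality gives
\begin{equation}\label{eq:Jd}
|J_d(a,y)|\le N^2(3\|y\|_\infty)^d .
\end{equation}

For general $a$, let $a(t)$ be the vector of roots of $P_t(x)=\sum_k(-t)^ke_k(a)\mathsf U_{N-k}(x)$. Here $e_k$ are the elementary symmetric polynomials and $\mathsf U_k$ are the Chebyshev polynomials of the second kind. For real $t$,
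\[
P_t(\cos\varphi)\sin\varphi=\Im\Bigl(e^{\ii\varphi}\prod_j(e^{\ii\varphi}-ta_j)\Bigr).
\]
If $|t|\le1/2$, the argument of the expression in parentheses grows from $0$ to $(N+1)\pi$ on $[0,\pi]$, with derivative at least $2N/3$. So $a(t)\in[-1,1]^N$ has gaps at most $3\pi/(2N)$, and \eqref{eq:Jd} applies to it.

Next, $e_k(a(t))$ is a polynomial in $t$ of degree at most $k$, in which $t^k$ has coefficient $2^{-k}e_k(a)$. Therefore $J_d(a(t),y)$ has degree at most $d$ in $t$, and $t^d$ has coefficient $2^{-d}J_d(a,y)$. By Chebyshev's theorem this coefficient is at most $4^d$ times the maximum on $[-1/2,1/2]$. Thus $|J_d(a,y)|\le N^2(24\|y\|_\infty)^d$, and the series for $\ln J$ converges.
\end{proof}

In case (A), let $U$ be a small fixed disc around $0$. In case (B), let
\[
U=\{|\Re z|<L,\ |\Im z|<\pi/(2g+4)\}
\]
with $L$ large. By the two lemmas, $F$ is holomorphic on $U^N$. We have $\Re F\le CN^2$ and $F(0)\ge0$. The Borel--Carath\'eodory inequality, applied after mapping $U$ to a disc, gives $|F|\le CN^2$ once $U$ is slightly shrunk. We will shrink $U$ finitely many more times without changing the notation.

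\subsection{Derivatives of symmetric functions}

\begin{lemma}\label{lem:sym}
Let $\Psi$ be holomorphic and symmetric on $U^n$, with $|\Psi|\le1$, and let $U'\Subset U$. Every partial derivative of $\Psi$ of fixed order which involves exactly $r$ distinct variables is $O(n^{-r})$ on $(U')^n$.
\end{lemma}

\begin{proof}
We may assume that $U$ is the unit disc and that $\Psi$ is continuous up to the boundary. Consider the mixed differences
\[
\mathsf d_r(y')=\sum_{\pm}(\pm)\cdots(\pm)\,\Psi(w_1^\pm,\dots,w_r^\pm,y'),\qquad w_a^\pm\in U',\quad y'\in(U')^{n-r},
\]
and let $D_r$ be the supremum of their moduli. By Cauchy's estimates it suffices to prove $D_r=O(n^{-r})$ for every $U'$.

Take $y\in(U')^n$ and a set $S$ of indices. In the $j$th variable apply the functional
\[
\delta_{y_j}+\mathbf 1_{j\in S}\sum_{a=1}^rt_a(\delta_{w_a^+}-\delta_{w_a^-}).
\]
For small complex $t_a$, it acts on holomorphic functions as a probability measure on the unit circle. Indeed, $\delta_{y_j}$ is represented by the Poisson kernel, which is bounded below, and $t(\delta_{w^+}-\delta_{w^-})$ is represented by the real density
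\[
2\Re\bigl[t\bigl((1-w^+\bar\zeta)^{-1}-(1-w^-\bar\zeta)^{-1}\bigr)\bigr]
\]
of total mass zero. So the resulting polynomial in $t$ is bounded by $1$ on a fixed polydisc. Its coefficient of $t_1\cdots t_r$ gives
\begin{equation}\label{eq:avg}
\sum_{j_1,\dots,j_r\in S\text{ distinct}}\mathsf d_r\bigl(y\setminus\{y_{j_1},\dots,y_{j_r}\}\bigr)=O(1).
\end{equation}
Any two summands differ by at most $rD_{r+1}$. Taking all indices for $S$, we get
\begin{equation}\label{eq:rec}
D_r\le Cn^{-r}+rD_{r+1}.
\end{equation}

Now let $r=1$. Given $y'$, some disc of radius $n^{-1/4}$ contains at least $c\sqrt n$ of its coordinates. Form $y$ by repeating one of them, and let $S$ index the coordinates of $y$ in this disc. Each summand in \eqref{eq:avg} is then $\mathsf d_1(y')+O(n^{-1/4})$, so $D_1=O(n^{-1/4})$. A difference is again symmetric and holomorphic in the remaining variables, so iteration gives $D_{4r}=O(n^{-r})$. Applying \eqref{eq:rec} $3r$ times finishes the proof.
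\end{proof}

The lemma also applies, one block at a time, to functions which are symmetric within blocks of at least $cN$ variables. For $F$ it says that, on $U^N$,
\begin{equation}\label{eq:der}
\text{a derivative of $F$ involving $r$ distinct variables is }O(N^{2-r}).
\end{equation}

\section{Estimates on the torus and the saddle point}\label{s:decay}

\subsection{Monotonicity}

\begin{lemma}\label{lem:mono}
If $\kappa\le\kappa'$ coordinatewise, then for real $y$ the numbers $\partial_j\ln(Z_{\kappa'}/Z_\kappa)$ are nonnegative and sum to $\sum_i(\kappa'_i-\kappa_i)$.
\end{lemma}

\begin{proof}
For $j=1$ this derivative is the difference of the means of the bottom entry $\lambda^1_1$. It is nonnegative by the standard monotone coupling of patterns with ordered top rows. Symmetry handles the other $j$, and homogeneity gives the sum.
\end{proof}

\subsection{Gaussian bound on the torus}

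Let $\mathcal E(y)=F(y)-y\cdot\nabla F(y)$ be the Shannon entropy of $\Pp_y$. It is symmetric in $y$.

\begin{proposition}\label{prop:decay}
Let $\max|\lambda_i|\le C_0N$, and let $y$ be real with $\|y\|_\infty\le C_1$ and $\mathcal E(y)\ge c_0N^2$. Then for large $N$ and all $\theta\in\R^N$,
\begin{equation}\label{eq:decay}
|Z(y+\ii\theta)|\le Z(y)\exp\Bigl(-c\sum_{i<j}|\theta_i-\theta_j|_\T^2\Bigr),
\end{equation}
where $c>0$ depends only on $C_0,C_1,c_0$.
\end{proposition}

We use the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec (2019); see Halikias, Klartag and Slomka (2021) for $\Z^d$. For nonnegative functions on $\Z^d$, with rounding taken coordinatewise,
\begin{equation}\label{eq:PL}
f_1(x)f_2(x')\le f_3\bigl(\lfloor\tfrac{x+x'}2\rfloor\bigr)f_4\bigl(\lceil\tfrac{x+x'}2\rceil\bigr)\ \ \forall x,x'
\quad\Longrightarrow\quad\sum f_1\sum f_2\le\sum f_3\sum f_4 .
\end{equation}

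\begin{proof}
Given rows $k-1$ and $k+1$, the entries of row $k$ are independent. The $i$th one ranges over an interval $I^k_i$, where the value $v$ has weight $e^{v(y_k-y_{k+1})}$. Let $r_k$ and $r'_k$ count the indices $i$ with $|I^k_i|\ge2$ and $|I^k_i|\ge3$, respectively.

\emph{Step 1: reduction to a first moment.}
Let $\mathcal R$ be the set of odd rows, or the set of even rows, below the top. Put $t_k=c|\theta_k-\theta_{k+1}|_\T^2$ with $c$ small. An entry with $|I^k_i|\ge2$ has conditional characteristic function at most $e^{-t_k}$ in modulus, as one sees by pairing consecutive values. So
\begin{equation}\label{eq:flip}
|Z(y+\ii\theta)|\le Z(y)\,\E_y\,e^{-\sum_{\mathcal R}t_kr_k}.
\end{equation}

Let $w(x)$ be the marginal law of the collection $x$ of entries outside $\mathcal R$. It is a product of interlacing indicators, the exponential of a linear function, and the total weights $W(I^k_i)$, $k\in\mathcal R$. Take $x,x'$ in its support. Both rounded midpoints satisfy the interlacing constraints. If $x,x'$ have intervals $I=[a,b]$, $I'=[a',b']$ at a site, then the rounded midpoints have intervals containing
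\[
I^-=\bigl[\lfloor\tfrac{a+a'}2\rfloor,\lfloor\tfrac{b+b'}2\rfloor\bigr],\qquad
I^+=\bigl[\lceil\tfrac{a+a'}2\rceil,\lceil\tfrac{b+b'}2\rceil\bigr].
\]
By \eqref{eq:PL} with $d=1$, we have $W(I)W(I')\le W(I^-)W(I^+)$.

If $|I|=1$ and $|I'|\ge3$, this improves by a factor $1+c$. Indeed, both $I^\pm$ then have at least two points, so every interior point of $I+I'$ has at least two representations in $I^-+I^+$. The number of such sites in row $k$ is at least $r'_k(x')-r_k(x)$. Hence \eqref{eq:PL} applies with
\[
f_1=we^{-\sum t_kr_k},\qquad f_2=we^{\sum t_kr'_k},\qquad f_3=f_4=w .
\]
With Jensen's inequality it gives $\E_ye^{-\sum t_kr_k}\le e^{-\sum t_k\E_yr'_k}$. Combining the two choices of $\mathcal R$ in \eqref{eq:flip},
\begin{equation}\label{eq:first}
\ln\frac{|Z(y+\ii\theta)|}{Z(y)}\le-\frac12\sum_{k<N}t_k\,\E_yr'_k .
\end{equation}

\emph{Step 2: many rows have many descents.}
Call a row $\kappa$ \emph{rich} if $\kappa_i>\kappa_{i+1}$ for more than $aN$ indices $i$. Revealing the rows from the top, we get
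\[
\mathcal E(y)\le\sum_n\E_y\sum_i\ln(1+\lambda^n_i-\lambda^n_{i+1}).
\]
The inner sum is always at most $CN$, and it is at most $aN\ln(1+C/a)$ if the row is not rich. So for a small fixed $a$,
\begin{equation}\label{eq:rich}
\sum_n\Pp_y(\text{row $n$ is rich})\ge aN .
\end{equation}

\emph{Step 3: a local modification.}
Fix an integer $R>4/a+1$. We claim that
\begin{equation}\label{eq:local}
\E_yr'_k\ge cN\,\Pp_y(\text{row $k+R$ is rich}).
\end{equation}
Condition on row $k+R$ being a rich row $\kappa$. At most $aN/4$ pairs of consecutive descents are more than $R-1$ apart. So there are at least $aN/2$ indices $1<j<k$ with
\[
\kappa_j-\kappa_{j+R}\ge2,\qquad\kappa_j-\kappa_{j+R+1}\le C .
\]

For such $j$ we modify rows $k-1,\dots,k+R$, ignoring the lower rows. Order their sites by the interlacing inequalities. At each site strictly greater than the $j$th site of row $k$, replace the entry by its maximum with $\kappa_j$. At each strictly smaller site, replace it by its minimum with $\kappa_{j+R}$. This preserves interlacing and the row $\kappa$, and afterwards $|I^k_j|\ge3$. Only entries with index within $R$ of $j$ change, and their old and new values lie in $[\kappa_{j+R+1},\kappa_j]$. So for each $j$ the map has boundedly many preimages.

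The marginal weight of these rows is a monomial in the $e^{y_i}$ times $Z_{\lambda^{k-1}}(y_1,\dots,y_{k-1})$. By Lemma~\ref{lem:mono}, the modification changes $Z_{\lambda^{k-1}}(y)/Z_{\lambda^{k-1}}(0)$ by a bounded factor. By Weyl's formula, $Z_{\lambda^{k-1}}(0)$ is proportional to the Vandermonde product of $\ell^{k-1}$. It is therefore multiplied by at least $ce^{-C|\beta_j|}$, where
\[
\beta_j=\sum_{i\ne j}\frac1{\ell^{k-1}_j-\ell^{k-1}_i},\qquad
\sum_j\beta_j^2=\sum_{i\ne j}\frac1{(\ell^{k-1}_j-\ell^{k-1}_i)^2}\le4N .
\]
So for each configuration, at least $aN/4$ of the indices $j$ cost only a bounded factor. Summing over configurations and over $j$ proves \eqref{eq:local}.

\emph{Step 4: averaging over orderings.}
Since $Z$ is symmetric, we may apply \eqref{eq:first} and \eqref{eq:local} after a uniformly random permutation of the variables. The law of row $n$ depends only on the set of variables in the first $n$ places.

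Given that $i,j$ occupy places $k,k+1$, the set in the first $k+R$ places is uniform among the sets of this size which contain $i,j$. It has the same law when $i,j$ come first and the other variables are ordered at random. By \eqref{eq:rich}, the corresponding probabilities of being rich sum over $k$ to at least $aN-R-1$. For each $k$, the pair occupies places $k,k+1$ with probability at least $N^{-2}$. This gives \eqref{eq:decay}.
\end{proof}

Letting $\theta\to0$ in \eqref{eq:decay}, we get
\begin{equation}\label{eq:hess}
\nabla^2F(y)\ge cN\quad\text{on the hyperplane }\Pi=\Bigl\{\sum\theta_j=0\Bigr\}.
\end{equation}
The Hessian annihilates constant vectors, so its diagonal entries are also at least $cN$.

\subsection{The saddle point}

\begin{proposition}\label{prop:saddle}
There is $y\in\Pi$ with $\nabla F(y)=\mu$, whose coordinates lie in a fixed compact subset of $U\cap\R$. The bounds \eqref{eq:decay} and \eqref{eq:hess} hold at all real points in a fixed $\ell^\infty$-neighborhood of $y$. They also hold if one coordinate of $y$ is moved within $U\cap\R$.
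\end{proposition}

\begin{proof}
The assumption on $\nu$ gives $\lambda_i-\lambda_j\ge cN$ for $i\le cN$ and $j\ge N-cN$. Weyl's formula then gives $F(0)\ge cN^2$. Concavity in $k$ gives $\sum_{j\le k}(\lambda_j-\bar\mu)\ge ck(N-k)$. By \eqref{eq:der}, $|\partial_j\mathcal E|\le CN$. So it suffices to locate $y$ and to prove $\mathcal E(y)\ge cN^2$.

In case (A), $\mathcal E\ge cN^2$ on a small cube around $0$, so \eqref{eq:hess} holds there. Suppose that $\nabla^2F\,\varphi=b$ with $\varphi\in\Pi$. Then $\|\varphi\|_1\le\sqrt N\|\varphi\|_2\le C\|b\|_\infty$. The diagonal entries of $\nabla^2F$ are at least $cN$ and the others are $O(1)$, so $\|\varphi\|_\infty\le C\|b\|_\infty/N$. We can therefore continue the solution of $\nabla F=\bar\mu\mathbf 1+t(\mu-\bar\mu\mathbf 1)$ from $t=0$ to $t=1$, keeping $\|y\|_\infty\le C\varepsilon_0$.

In case (B), $\mu$ lies in the relative interior of the convex hull of all contents, so $y$ exists. The function $\mu'\mapsto\inf_{y'}(F(y')-y'\cdot\mu')$ is concave and nonnegative on this hull, and it equals $F(0)$ at the center. Hence $\mathcal E(y)\ge\varepsilon F(0)$.

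It remains to bound $y$. Order the variables so that $y_1\ge\dots\ge y_N$, and put
\[
d_k=\sum_{j\le k}\bigl(\lambda_j-\partial_j\ln Z_\lambda(y)\bigr).
\]
By (B), $d_k\ge ck(N-k)$. Add $1$ to the first $n$ entries of $\lambda$, keeping $y$ fixed. By Lemma~\ref{lem:mono}, each $\partial_j\ln Z_\lambda$ grows by a number in $[0,1]$, and these numbers sum to $n$. So $d_k$ does not decrease. Repeating this, we make all gaps of $\lambda$ equal to $g$. Then $Z_\lambda$ is a power of $e^{\sum y_j}$ times $\prod_{i<j}\sum_{v=0}^ge^{(g-v)y_i+vy_j}$. It follows that
\[
\sum_{i\le k<j}e^{y_j-y_i}\ge ck(N-k)\qquad\text{for all }k .
\]
The cases $k=1$ and $k=N-1$ show that at least $cN$ coordinates lie within a bounded distance of $y_1$, and likewise for $y_N$. Suppose that $y_1-y_N$ is unbounded. Then for any $A$, some interval of length $2A$ between these two clusters contains at most $N/A$ coordinates. Cutting at its midpoint gives $e^{-A}+C/A\ge c$, which is false for large $A$.
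\end{proof}

\section{Row statistics and the complex structure}\label{s:rows}

\subsection{Cumulants at complex weights}

For $y\in U^N$, the numbers $e^{y\cdot\wt(T)}/Z(y)$ form a complex measure of total mass one. We denote its joint cumulants by $\kappa_y$. Put
\begin{gather*}
H_N(z)=N^{-1}\partial_1F(z,y_2,\dots,y_N),\qquad Q_N(z,w)=\partial_1\partial_2F(z,w,y_3,\dots,y_N),\\
V_{N,n}(z)=H_N(z)+\frac1N\sum_{i\le n}\frac{e^z}{e^z-e^{y_i}},\qquad
B_N(z,w)=Q_N(z,w)+\frac{e^{z+w}}{(e^z-e^w)^2}.
\end{gather*}

\begin{proposition}\label{prop:cum}
Let $M_a=M_{f_a,n_a}$, where $f_a$ are fixed polynomials and $n_1\ge n_2\ge\dots\ge n_r\ge cN$. Uniformly for $y$ with coordinates in a compact subset of $U$, we have $\kappa_y(M_1,\dots,M_r)=O(N^{2-r})$. Moreover, if $\hat f_1'=f_1$,
\begin{align}
\kappa_y(M_1)&=\frac N{2\pi\ii}\oint\hat f_1(V_{N,n_1}(z))\,dz+O(N^{1/2}),\label{eq:k1}\\
\kappa_y(M_1,M_2)&=\frac1{(2\pi\ii)^2}\oint\!\!\oint f_1(V_{N,n_1}(w))f_2(V_{N,n_2}(z))B_N(z,w)\,dz\,dw+O(N^{-1/2}).\label{eq:k2}
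\end{align}
The contours encircle all $y_j$, and the $w$ contour encircles the $z$ contour.
\end{proposition}

\begin{proof}
By Cauchy's formula in $u_a$, it suffices to take $f_a(\chi)=e^{u_a\chi}$ with $|u_a|$ a small constant. Let $\Delta_n=\prod_{i<j\le n}(e^{y_i}-e^{y_j})$. The operator
\begin{equation}\label{eq:op}
\mathsf D_{f,n}=\Delta_n^{-1}\circ\sum_{j\le n}f(N^{-1}\partial_j)\circ\Delta_n
\end{equation}
multiplies $Z_{\lambda^n}(y_1,\dots,y_n)$ by $M_{f,n}$. Work with formal variables satisfying $t_a^2=0$. Set $\Phi_0=F$ and
\[
\Phi_a=\Phi_{a-1}+Nt_a\,e^{-\Phi_{a-1}}\,\mathsf D_{f_a,n_a}e^{\Phi_{a-1}} .
\]
Then $e^{\Phi_a}=\sum_Te^{y\cdot\wt(T)+N(t_1M_1+\dots+t_aM_a)}$. So the coefficient of $t_1\cdots t_r$ in $\Phi_r$ is $N^r\kappa_y(M_1,\dots,M_r)$, and $\Phi_{a-1}$ is symmetric in the first $n_a$ variables.

Let $\Phi$ be symmetric in $y_1,\dots,y_n$, with coefficients $O(N^2)$. For $f=e^{u\chi}$,
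\begin{equation}\label{eq:sum}
e^{-\Phi}\mathsf D_{f,n}e^\Phi=\sum_{j\le n}e^{\Phi(y+ue_j/N)-\Phi(y)}\prod_{i\le n,\ i\ne j}\frac{e^{y_j+u/N}-e^{y_i}}{e^{y_j}-e^{y_i}} .
\end{equation}
By Lemma~\ref{lem:sym}, the exponential factor is $A(y_j)+O(1/N)$, where
\[
A(z)=\exp\bigl(uN^{-1}\partial_1\Phi(z,y_2,\dots,y_N)\bigr).
\]
If we replace the factor by $A(y_j)$, the sum becomes
\begin{equation}\label{eq:res}
\frac1{e^{u/N}-1}\cdot\frac1{2\pi\ii}\oint A(z)\prod_{i\le n}\frac{e^{z+u/N}-e^{y_i}}{e^z-e^{y_i}}\,dz .
\end{equation}

The difference of \eqref{eq:sum} and \eqref{eq:res} is holomorphic in $y$. By the maximum principle, we may bound it with $y_1,\dots,y_n$ on nested curves, the $i$th and the $j$th being at distance at least $c|i-j|/N$. There each product in \eqref{eq:sum} is at most $N^{C|u|}\le N^{1/2}$, so the difference is $O(N^{1/2})$. Consequently
\begin{equation}\label{eq:lead}
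e^{-\Phi}\mathsf D_{f,n}e^\Phi=\frac N{2\pi\ii\,u}\oint A(z)\exp\Bigl(\frac uN\sum_{i\le n}\frac{e^z}{e^z-e^{y_i}}\Bigr)dz+O(N^{1/2}).
\end{equation}
By induction, all coefficients of all $\Phi_a$ are $O(N^2)$. This proves the first claim and \eqref{eq:k1}.

The coefficient of $t_1$ in \eqref{eq:lead} with $\Phi=\Phi_1$ gives
\[
\kappa_y(M_1,M_2)=\frac1{2\pi\ii}\oint f_2(V_{N,n_2}(z))\,\partial_z\kappa_{(z,y_2,\dots,y_N)}(M_1)\,dz+O(N^{-1/2}).
\]
To find the derivative, write \eqref{eq:k1} with the roles of $y_1$ and $y_2$ exchanged, and differentiate in $y_1$. The error term is symmetric in $y_1,y_3,\dots,y_{n_1}$, so its derivative is $O(N^{-1/2})$ by Lemma~\ref{lem:sym}. The derivative of $V_{N,n_1}(w)$ is $B_N(y_1,w)/N$. This proves \eqref{eq:k2}.
\end{proof}

\subsection{Passing to the limit}

From now on $y$ is the saddle point of Proposition~\ref{prop:saddle}.

\begin{lemma}\label{lem:limit}
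The functions $H_N,Q_N$ converge locally uniformly to limits $H,Q$. We have $H'\ge c$ on $U\cap\R$, and $y_{\lceil sN\rceil}\to y(s):=H^{-1}(m(s))$ in $L^2[0,1]$. All these limits depend only on $\nu$ and $m$. If $\sigma$ is the distribution of $y(s)$, then $H$ and $Q$ are determined by $\nu$ and $\sigma$, and
\begin{equation}\label{eq:zero}
H'(z)+\int Q(z,w)\,\sigma(dw)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:der}, subsequential limits $H,Q$ exist, and $\mu_j/N=H_N(y_j)+O(1/N)$. By \eqref{eq:hess}, $H'\ge c$. This gives the convergence of $y$ along the subsequence. Identity \eqref{eq:zero} follows from $\sum_j\partial_1\partial_jF=0$.

For uniqueness we use the theorem of Guionnet and Zeitouni (2002). It says that $N^{-2}\ln J(a,y)$ converges when $a,y$ are real, bounded, and have convergent empirical measures, and that the limit depends only on the limiting measures. So $N^{-2}F$ has a limit $\mathcal F_\nu(\sigma)$.

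Every subsequential limit $y(\cdot)$ minimizes the convex functional $\mathcal F_\nu(\text{law of }y)-\int ym$. By \eqref{eq:hess} and Proposition~\ref{prop:saddle}, the minimizer with $\int y=0$ is unique. Finally, move a fraction $t$ of the variables to $z$, and another such fraction to $w$. By \eqref{eq:der} and Vitali's theorem,
\begin{align*}
H(z)&=\lim_{t\downarrow0}t^{-1}\partial_z\mathcal F_\nu\bigl((1-t)\sigma+t\delta_z\bigr),\\
Q(z,w)&=\lim_{t\downarrow0}t^{-2}\partial_z\partial_w\mathcal F_\nu\bigl((1-2t)\sigma+t\delta_z+t\delta_w\bigr).\qedhere
\end{align*}
\end{proof}

We write $B=\lim B_N$ and
\[
V_\eta(z)=H(z)+\int_0^\eta\frac{e^z\,ds}{e^z-e^{y(s)}} .
\]

\subsection{Construction of the complex structure}\label{ss:omega}

So far these functions are defined only in $U$. We now find a coordinate in which they extend to a whole half plane.

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
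\emph{Step 1: the coordinate.}
Let $\lambda^{[i]}$ be obtained by adding $1$ to the first $i$ entries of $\lambda$, and put
\[
R_i(z)=\frac{Z_{\lambda^{[i]}}(z,y_2,\dots,y_N)}{Z_{\lambda^{[i-1]}}(z,y_2,\dots,y_N)},\qquad\text{so that}\quad\prod_{i=1}^NR_i(z)=\mathrm{const}\cdot e^z .
\]
The two sets of exponents in $R_i$ have a union of size $N+1$. Consider the determinant with these $N+1$ exponents and the variables $z,w,y_2,\dots,y_N$. By the Desnanot--Jacobi identity, it equals $R_i(z)-R_i(w)$ times a function of $z$ times a function of $w$. (Coinciding $y_j$ are handled by continuity.)

Section~\ref{s:zero} applies to all these sets of exponents. In particular $R_i$ is injective on $U$. On $U\cap\R$ it is positive, and it is increasing by Lemma~\ref{lem:mono}. Apply $\partial_z\partial_w\ln$ to the determinant. Since $Q$ is determined by $\nu$ and $\sigma$,
\[
\frac{R_i'(z)R_i'(w)}{(R_i(z)-R_i(w))^2}\longrightarrow B(z,w)\qquad\text{uniformly in }i .
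\]

Choose real points $z_-<z_+$ in $U$ with all $y_j$ in a compact subset of $(z_-,z_+)$. Define
\[
\mathsf p(z)=\int_{z_+}^zB(\zeta,z_-)\,d\zeta .
\]
The same integral before the limit is an increasing real M\"obius transform $\mathsf p_i$ of $R_i$, and $\mathsf p_i\to\mathsf p$ uniformly in $i$. Hence $\mathsf p$ is injective, maps $(z_-,z_+)$ onto $(-\infty,0)$, and satisfies
\begin{equation}\label{eq:fay}
B(z,w)=\frac{\mathsf p'(z)\mathsf p'(w)}{(\mathsf p(z)-\mathsf p(w))^2}.
\end{equation}
Let $K\subset(0,\infty)$ be the complement of $\mathsf p(U\cap\R)$ in $\R\cup\{\infty\}$. Put $p_s=\mathsf p(y(s))$, and let $I\subset(-\infty,0)$ be a compact interval containing all $p_s$. From here on we use $p=\mathsf p(z)$ as the variable.

\emph{Step 2: the equations.}
By \eqref{eq:zero}, $\partial_zV_1=-\int B(z,w)\sigma(dw)$. Together with \eqref{eq:fay}, this is the formula for $V_1$ in \eqref{eq:zV}.

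Since $R_i$ is a M\"obius function of $\mathsf p_i$,
\[
\ln R_i(z)=\mathrm{const}+\int_{K_i}\frac{dq}{q-\mathsf p_i(z)},
\]
where the interval $K_i$ corresponds to negative values of $R_i$ and is disjoint from $\mathsf p_i(U\cap\R)$. The sum of the left sides is $z+\mathrm{const}$. Differentiating at a point of $(z_-,z_+)$ shows that $\sum|K_i|$ is bounded. In the limit, $z(p)=c_1+\int_K\xi(dq)/(q-p)$ for a finite positive measure $\xi$.

To identify $\xi$, apply \eqref{eq:k1} to the deterministic row $n=N$, and move the contour outwards. For every polynomial $f$,
\[
\int f\,d\nu=\frac1{2\pi\ii}\oint\hat f(V_1(p))\,z'(p)\,dp=\int_Kf(V_1(q))\,|V_1'(q)|\,\xi(dq).
\]
As $V_1$ is strictly decreasing on $K$, we get $\xi(dq)=\rho(V_1(q))\,dq$. This proves \eqref{eq:zV}. Formula \eqref{eq:Veta} and the relation $V_0(p_s)=m(s)$ hold by construction.

\emph{Step 3: the homeomorphism.}
Since $0\le\rho\le1$, we have $0<\Im z<\pi$ on $\Hb$. So $e^z/(e^z-e^{y(s)})$ has negative imaginary part on $\Hb$. Outside $K$, its only singularity is a simple pole at $p_s$, with residue $1/z'(p_s)$. The Herglotz representation gives
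\begin{equation}\label{eq:herg}
V_\eta(p)=c_\eta+\int_K\frac{\tau^+_\eta(dq)}{q-p}-\int_I\frac{\tau^-_\eta(dq)}{q-p}
\end{equation}
with finite positive measures $\tau_\eta^\pm$, where $\tau^-_0=0$ and $\tau_1^+=0$. The function $V_0=H$ is not constant. Hence for each $p\in\Hb$, $\Im V_\eta(p)$ decreases strictly from a positive to a negative value as $\eta$ runs over $[0,1]$. So there is exactly one real pair $(\chi,\eta)$ with $V_\eta(p)=\chi$, and it depends continuously on $p$.

Conversely, multiplying by $p$ turns the equation $V_\eta(p)=\chi$ into
\[
(\chi-c_\eta)\,p=\mathrm{const}+\int\frac{|q|\,(\tau^+_\eta+\tau_\eta^-)(dq)}{q-p}.
\]
A root in $\Hb$ requires $\chi>c_\eta$. It is then a fixed point of a holomorphic self-map of $\Hb$ other than the identity. By the Schwarz lemma, the root is unique and simple. Invariance of domain completes the proof.
\end{proof}

\subsection{Identification of the covariance}\label{ss:cov}

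\begin{proposition}\label{prop:gff}
For real polynomials $f,\tilde f$ and $\eta,\tilde\eta\in(0,1)$,
\[
\lim_{N\to\infty}\pi\,\kappa_y\bigl(M_{f,\lfloor\eta N\rfloor},M_{\tilde f,\lfloor\tilde\eta N\rfloor}\bigr)=\E\,X(f',\eta)X(\tilde f',\tilde\eta).
\]
\end{proposition}

\begin{proof}
Assume $\eta\le\tilde\eta$. Write $\tilde f(V_{\tilde\eta})=G_++G_-$, where $G_+$ is holomorphic on the sphere outside $K$, $G_-$ is holomorphic outside $I$, and both commute with conjugation. By \eqref{eq:k2} and \eqref{eq:fay}, the left side equals
\begin{equation}\label{eq:single}
\frac1{2\ii}\oint f(V_\eta(p))\,G_+'(p)\,dp ,
\end{equation}
where the contour encircles $I$ but not $K$.

We need one estimate near the real line. If $p$ is near $K$ and $\Im V_\eta(p)\le0$, then \eqref{eq:herg} gives $\int|q-p|^{-2}\tau_\eta^+(dq)\le C$. At such points
\begin{equation}\label{eq:bdry}
V_\eta=O(1),\qquad V_\eta'=O(1),\qquad\Im V_\eta=O(\Im p).
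\end{equation}
The same holds near $I$ where $\Im V_\eta\ge0$. In particular, the horizontal sections of $\D$ are bounded.

Let $\gamma$ be the image of the finite measure $f'(\chi)d\chi$ under $\chi\mapsto\omega(\chi,\eta)$, and define $\tilde\gamma$ likewise. Put $a=\Im f(V_\eta)$. Using $V_\eta$ as a local coordinate near its real points, we get the identity of distributions on $\Hb$
\begin{equation}\label{eq:lap}
\gamma=\Delta\bigl(a\mathbf 1_{\Im V_\eta>0}\bigr)=-\Delta\bigl(a\mathbf 1_{\Im V_\eta<0}\bigr).
\end{equation}

Let $u=\Im G_+$ where $\Im V_{\tilde\eta}\le0$, and $u=-\Im G_-$ elsewhere. By \eqref{eq:lap}, $-\Delta u=\tilde\gamma$. By \eqref{eq:bdry}, $u$ extends continuously by zero to $\R\cup\{\infty\}$. Hence $u=\int\G(\cdot,p)\,\tilde\gamma(dp)$. The choice $\tilde f(\chi)=\chi$ shows that this integral converges absolutely and is bounded. So the variables $X$ are well defined, and the right side of the proposition is $\int u\,d\gamma$.

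On the support of $\gamma$ we have $\Im V_{\tilde\eta}\le\Im V_\eta=0$, so $u$ equals the harmonic function $v=\Im G_+$ there. Take a smooth function $\psi$ equal to $1$ near $I$ and to $0$ near $K\cup\{\infty\}$. Pair $v\psi$ with the first expression in \eqref{eq:lap}, and $v(1-\psi)$ with the second. No boundary terms arise: on the respective sets, \eqref{eq:bdry} shows that $a$ and $v$ are $O(\Im p)$ and that $\nabla v$ is bounded. Thus
\[
\int u\,d\gamma=\int_\Hb a\,\Delta(v\psi).
\]
By Green's formula and the Cauchy--Riemann equations, this is $\Im\int f(V_\eta)\,dG_+$ over the upper half of a contour around $I$. This equals \eqref{eq:single}.
\end{proof}

\section{Completing the proofs}\label{s:complete}

Fix statistics $M_a=M_{f_a,\lfloor\eta_aN\rfloor}$ with $f_a'=\phi_a$. Let $P$ be a polynomial in them of bounded degree, with coefficients $O(N^C)$. Put $Z_P(y)=\sum_TP(T)e^{y\cdot\wt(T)}$. Then
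\begin{equation}\label{eq:fourier}
\E_{\lambda,\mu}P=\frac{\int_{\T^N}Z_P(y+\ii\theta)e^{-\ii\theta\cdot\mu}\,d\theta}{\int_{\T^N}Z(y+\ii\theta)e^{-\ii\theta\cdot\mu}\,d\theta}.
\end{equation}
Both integrands are invariant under a common rotation of all $\theta_j$. Fix a small $\delta>0$ and let
\[
\mathcal M=\{\theta\in\Pi:\|\theta\|_\infty\le\delta\},\qquad\mathcal A=\int_{\mathcal M}|Z(y+\ii\theta)|\,d\theta .
\]
By \eqref{eq:der}, $\mathcal A\ge e^{-CN\ln N}Z(y)$. The integral over the rotations of $\mathcal M$ is $2\pi\sqrt N$ times the integral over $\mathcal M$.

\subsection{Contribution of the distant part of the torus}

\begin{lemma}\label{lem:minor}
The integral of $|Z_P(y+\ii\theta)|$ over the complement of the rotations of $\mathcal M$ is at most $e^{-cN}\mathcal A$ for large $N$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cum}, $|Z_P|\le N^C|Z|$ on $U^N$. Also, \eqref{eq:decay} holds with $Z_P$ on the left, up to a factor $N^C$. To see this, note that $Z_P$ is obtained from $Z$ by boundedly many differential operators \eqref{eq:op}, whose coefficients have poles of bounded order on the sets $e^{y_i}=e^{y_j}$. Through a given point $y'$ draw the complex line $y'+\zeta N^{-5}(1,2,\dots,N)$. On some circle of radius between $1$ and $2$ in $\zeta$, all differences $e^{y_i}-e^{y_j}$ have modulus at least $N^{-8}$. The maximum principle and Cauchy's estimates bound $|Z_P(y')|$ by $N^C$ times the supremum of $|Z|$ within distance $N^{-3}$. Such a displacement changes the right side of \eqref{eq:decay} by a bounded factor.

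It follows that the region $\sum_{i<j}|\theta_i-\theta_j|_\T^2\ge N\ln^2N$ is negligible. In the remaining region we can rotate $\theta$ so that one coordinate is $0$ and
\[
\theta\in(-\pi,\pi]^N,\qquad\sum_j\theta_j^2\le2\ln^2N,\qquad\|\theta\|_\infty\ge\delta/2 .
\]
Put $\tau=N^{-1/5}$ and $E=\{j:|\theta_j|>\tau\}$, so that $|E|\le2N^{2/5}\ln^2N$. Write $\theta=\theta'+\theta''$, with $\theta'$ supported on $E$ and $\theta''$ on its complement. We claim that
\begin{equation}\label{eq:gain}
|Z_P(y+\ii\theta)|\le e^{-cN}|Z(y+\ii\theta'')| .
\end{equation}

Consider the function
\[
u(\zeta)=\ln|Z_P(y+\ii\theta'+\zeta\theta'')|-\ln|Z(y+\zeta\theta'')|,\qquad|\zeta|\le\delta/\tau .
\]
It is subharmonic, because $Z(y+\zeta\theta'')$ does not vanish. For real $\zeta$, \eqref{eq:decay} gives $u\le-cN$.

For complex $\zeta$ we need only a rough bound. At most $C\ln^2N$ coordinates of $\theta'$ exceed $\delta$ in modulus. In each of them $Z_P$ is a trigonometric polynomial of degree $O(N)$. By the Bernstein--Walsh inequality, we can move these coordinates into $[-\delta,\delta]$ at the total cost $e^{CN\ln^2N}$. Call the new vector $\tilde\theta'$. Since $|Z(y+\ii\tilde\theta')|\le Z(y)$, and $\tilde\theta'$ and $\theta''$ have disjoint supports, \eqref{eq:der} gives
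\[
\Re F(y+\ii\tilde\theta'+\zeta\theta'')-\Re F(y+\zeta\theta'')\le C\|\tilde\theta'\|_1\|\zeta\theta''\|_1\le CN^{9/10}\ln^3N .
\]
Hence $u\le CN\ln^2N$ on the whole disc. In the upper half disc, the semicircle has harmonic measure $O(\tau)$ as seen from $\ii$. Thus $u(\ii)\le-cN+CN^{4/5}\ln^2N$, which proves \eqref{eq:gain}.

Now fix $E$ and the index of the zero coordinate. Letting these coordinates of $\theta''$ vary in $[-1/N,1/N]$ changes $\ln|Z|$ by $O(|E|)$. Also, the cube $[-\tau,\tau]^N$ is covered by rotations of $\mathcal M$. So the integral of $|Z(y+\ii\theta'')|$ is at most $e^{C|E|\ln N}\mathcal A=e^{o(N)}\mathcal A$. The number of choices of $E$ and of the index is $e^{o(N)}$, and so is the volume available to $\theta'$. The lemma follows from \eqref{eq:gain}.
\end{proof}

\subsection{Contribution of the neighborhood of the saddle point}

Let $\Sigma$ be the Hessian $\nabla^2F(y)$, viewed as an operator on $\Pi$. Let $b_a=\nabla_y\kappa_y(M_a)\in\Pi$. Its $j$th coordinate is the covariance of $M_a$ and $\wt_j$ under $\Pp_y$. It is $O(1)$ by Proposition~\ref{prop:cum} and Lemma~\ref{lem:sym}.

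\begin{proposition}\label{prop:major}
The centered joint moments of the $M_a$ under $\Pp_{\lambda,\mu}$ are given, up to $o(1)$, by Wick's formula with covariance
\begin{equation}\label{eq:schur}
\kappa_y(M_a,M_{a'})-b_a\cdot\Sigma^{-1}b_{a'} .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:der} and \eqref{eq:hess}, the even function $-\Re F(y+\ii\theta)$ has Hessian at least $cN-CN\delta\ge cN/2$ on the convex set $\mathcal M$. So the density $|Z(y+\ii\theta)|/\mathcal A$ has Gaussian concentration. It gives mass at most $e^{-c\ln^2N}$ to the complement of
\[
\mathcal C=\{\theta\in\Pi:\|\theta\|_\infty\le N^{-1/2}\ln N\}.
\]
Together with Lemma~\ref{lem:minor}, this reduces both integrals in \eqref{eq:fourier} to $\mathcal C$, with errors $o(\mathcal A)$.

On $\mathcal C$ write
\begin{align*}
F(y+\ii\theta)-F(y)-\ii\theta\cdot\mu&=-\tfrac12\theta\cdot\Sigma\theta-\ii\,\mathsf T(\theta)+\mathsf R_0(\theta),\\
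\kappa_{y+\ii\theta}(M_a)&=\kappa_y(M_a)+\ii\,b_a\cdot\theta+\mathsf R_a(\theta),
\end{align*}
where $\mathsf T$ is the real cubic Taylor term of $F$ at $y$. Let $\theta=\Sigma^{-1/2}\xi$, with $\xi$ standard Gaussian on $\Pi$.

By Lemma~\ref{lem:sym},
\[
|\partial_j\mathsf R_0|\le CN\|\theta\|_\infty^3,\qquad|\partial_j\mathsf R_a|\le C\|\theta\|_\infty\quad(a\ge1).
\]
As functions of $\xi$, these remainders therefore have Lipschitz constants $O(N^{-1/2}\ln^3N)$ on $\mathcal C$. Apply Gaussian concentration to Lipschitz extensions. We get complex constants $\mathsf r_a$ such that, on $\mathcal C$, $\mathsf R_a-\mathsf r_a\to0$ and $e^{\mathsf R_0-\mathsf r_0}\to1$ in every $L^q$.

The cubic term is not negligible. By \eqref{eq:der},
\[
|\partial_j\mathsf T|\le C(N\theta_j^2+\|\theta\|_2^2),\qquad\|\nabla^2_\theta\mathsf T\|_{\mathrm{op}}\le CN\|\theta\|_\infty .
\]
So any fixed real linear combination $W$ of $\mathsf T$ and the $b_a\cdot\theta$ has mean zero, and satisfies $\E\|\nabla_\xi W\|^4=O(1)$ and $\E\|\nabla^2_\xi W\|_{\mathrm{op}}^4\to0$. The second order Poincar\'e inequality of Chatterjee (2009) bounds the total variation distance from $W$ to the Gaussian with the same mean and variance by
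\[
2\sqrt5\,\bigl(\E\|\nabla W\|^4\;\E\|\nabla^2W\|^4_{\mathrm{op}}\bigr)^{1/4}\big/\Var W .
\]
The variances are bounded, by the Poincar\'e inequality. Hence along subsequences $(\mathsf T,(b_a\cdot\theta)_a)$ converges to a centered Gaussian vector $(\mathsf T_\infty,(\beta_a)_a)$, possibly degenerate. In particular $\E e^{-\ii\mathsf T}$ stays away from zero. So the reduced denominator of \eqref{eq:fourier} has modulus at least $c\mathcal A$, and the errors $o(\mathcal A)$ are harmless.

Take $P=\prod_a(M_a-\kappa_y(M_a)-\mathsf r_a)$, allowing repeated factors, and expand $Z_P/Z$ in cumulants. By Proposition~\ref{prop:cum}, cumulants of order at least three are $O(1/N)$. By Cauchy's estimate, the second cumulants vary by $o(1)$ on $\mathcal C$. Along our subsequence,
\[
\E_{\lambda,\mu}P\longrightarrow\frac{\E\bigl[e^{-\ii\mathsf T_\infty}\prod_a(\alpha_a+\ii\beta_a)\bigr]}{\E\,e^{-\ii\mathsf T_\infty}},
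\]
where $(\alpha_a)$ is an independent centered Gaussian vector with covariance $\lim\kappa_y(M_a,M_{a'})$. The right side is the Wick moment with means $\Cov(\beta_a,\mathsf T_\infty)$ and covariance $\Cov(\alpha_a,\alpha_{a'})-\Cov(\beta_a,\beta_{a'})$. Centering removes the means, and the covariance is the limit of \eqref{eq:schur}.
\end{proof}

\subsection{Convergence to the conditioned field: proof of Theorem~\ref{thm:main}}

It remains to find the limit of \eqref{eq:schur}. Its first term is given by Proposition~\ref{prop:gff}. For the second, identify vectors in $\R^N$ with step functions in $L^2[0,1]$. By \eqref{eq:der} and Lemma~\ref{lem:limit}, the operators $\Sigma/N$ converge strongly to
\[
(\mathcal S\varphi)(s)=H'(y(s))\varphi(s)+\int_0^1Q(y(s),y(s'))\varphi(s')\,ds' .
\]
By \eqref{eq:hess}, their inverses on functions of mean zero also converge strongly.

The function $\kappa_y(M_a)$ is symmetric in the variables with $j\le\eta_aN$ and, separately, in the others. By Lemma~\ref{lem:sym}, within each block the $j$th coordinate of $b_a$ is a bounded holomorphic function of $y_j$, up to $O(1/N)$. So along a subsequence $b_a$ converges in $L^2$ to some $\mathsf b_a$, and
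\[
b_a\cdot\Sigma^{-1}b_{a'}\longrightarrow\langle\mathsf b_a,\mathcal S^{-1}\mathsf b_{a'}\rangle .
\]

Up to a constant, $N^{-1}\sum_{j\le n}\wt_j$ is the row statistic \eqref{eq:M} with $f(\chi)=\chi$. Put $\varphi_s=\mathbf 1_{[0,s]}-s$. Proposition~\ref{prop:gff} gives
\[
\pi\langle\varphi_s,\mathcal S\varphi_{s'}\rangle=\E\,X(1,s)X(1,s'),\qquad
\pi\langle\mathsf b_a,\varphi_s\rangle=\E\,X(\phi_a,\eta_a)X(1,s).
\]
The functions $\varphi_s$ span a dense subspace of the functions of mean zero. Hence $\pi\langle\mathsf b_a,\mathcal S^{-1}\mathsf b_{a'}\rangle$ is the covariance of the orthogonal projections of $X(\phi_a,\eta_a)$ and $X(\phi_{a'},\eta_{a'})$ onto the closed span of the $X(1,s)$. So $\pi$ times \eqref{eq:schur} tends to $\E\,X^\circ(\phi_a,\eta_a)X^\circ(\phi_{a'},\eta_{a'})$, whatever the subsequence. Proposition~\ref{prop:major} now gives convergence of moments, and a Gaussian law is determined by its moments. \qed

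\begin{proof}[Proof of Corollary~\ref{cor:polygon}]
Here $m$ is constant, so $y(s)\equiv0$ and $w=V_1(p)$ is a M\"obius function of $p$. In the coordinate $w$, formula \eqref{eq:zV} reads $e^z=\prod_i(w-a_i)/(w-b_i)$. The equation $V_\eta=\chi$ becomes \eqref{eq:petrov}. Passing from $p$ to $\bar w\in\Hb$ preserves the Green function.

On functions of mean zero, $\mathcal S$ is multiplication by the constant $H'(0)$. So $X(1,\cdot)$ is a multiple of the Brownian bridge. Each $\mathsf b_a$ is constant on both sides of $\eta_a$, and hence is proportional to $\varphi_{\eta_a}$. Therefore the projection of $X(\phi_a,\eta_a)$ is a multiple of $X(1,\eta_a)$.
\end{proof}

\end{document}
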